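\documentclass[10pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The Stochastic Heat Equation with bounded measurable Drift -- a short proof of Malliavin differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nilssen proved that the solution of the stochastic heat equation with a bounded measurable drift $b$ has a Malliavin derivative in every direction. We give a short proof which needs no local times, and which yields the full Malliavin derivative. Jensen's inequality and Girsanov's theorem bound the second moment of the derivative for the drift $b$ in terms of its mean for the drift $4b$. The mean is controlled by one Gaussian integration by parts.
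\end{abstract}

\section{Introduction}

The subject of this note is the equation
\begin{equation} \label{SPDE}
\frac{\partial}{\partial t} u(t,x) = \frac{\partial^2}{\partial x^2} u(t,x) + b(u(t,x)) + \frac{\partial^2}{\partial t \partial x} W(t,x), \qquad (t,x) \in (0,T] \times (0,1),
\end{equation}
with Neumann boundary conditions and a deterministic initial value $u_0 \in C([0,1])$. The noise is white in space and time, and $b : \mathbb{R} \to \mathbb{R}$ is any bounded Borel function.

Gy\"ongy and Pardoux \cite{GP} showed that (\ref{SPDE}) has a unique strong solution. Nilssen \cite[Theorem 6.1]{Nilssen} proved that $u(t,x)$ lies in the domain $\mathbb{D}^{h,2}$ of the directional Malliavin derivative for every square integrable $h$, and left open there whether $u(t,x) \in \mathbb{D}^{1,2}$. The proof rests on exponential moments of the spatial derivative of a local time. These are obtained from local non-determinism, Fourier estimates of moments of all orders, and a bound on permanents.

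Related results also rely on delicate estimates of the averaging effect of the noise. For SDE's, Malliavin differentiability is derived in \cite{PMNPZ} from estimates of iterated integrals going back to Davie \cite{Davie}; see \cite{FT} for a recent treatment of the scalar case and \cite{BDMP} for hyperbolic equations. For the heat equation, Butkovsky and Mytnik \cite{BM} construct a flow of solutions by extending Davie's method, and Athreya, Butkovsky, L\^e and Mytnik \cite{ABLM} reach distributional drifts by stochastic sewing.

This note makes two contributions.

\begin{itemize}
\item
It proves Nilssen's theorem with no estimate of that kind. The argument uses only Girsanov's theorem, basic Malliavin calculus and the classical theory of (\ref{SPDE}) with smooth drift. The comparison theorem is not needed either.

\item
The same argument gives $u(t,x) \in \mathbb{D}^{1,2}$, with an explicit bound. We have not seen this statement in the literature.
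\end{itemize}

Here is the argument in outline. Write $u^b$ for the solution with a smooth drift $b$. Its derivative $Du^b(t,x)$ is the fundamental solution $\Gamma[c]$ of the heat equation with potential $c = b'(u^b)$. If $g$ is the heat kernel without potential, the Feynman-Kac formula and Jensen's inequality give
$$
\Gamma[b'(u^b)]^4 \leq g^3 \, \Gamma[4b'(u^b)] .
$$
Now change the measure so that $u^b$ solves the equation with drift $4b$. Then $\Gamma[4b'(u^b)]$ is distributed as $Du^{4b}(t,x)$, so it is again a Malliavin derivative, and it appears to the first power. The \emph{mean} of a Malliavin derivative is easy to bound, because $E[D^hF] = E[FW(h)]$. This removes $b'$ from the estimate.

The plan of smoothing the drift and bounding the derivative through the Feynman-Kac formula and a change of measure is taken from \cite{Nilssen}, where the change of measure deletes the drift. Applying H\"older's or Jensen's inequality inside the Feynman-Kac formula is a standard device for Schr\"odinger semigroups, see \cite{Simon}. We identify the limit of the approximations by Girsanov's theorem and exponential test functions, as in \cite{MBP, PMNPZ}. The step that we believe to be new is to multiply the drift instead of deleting it.

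Sections \ref{Malliavin} and \ref{Solutions} fix the notation and collect standard facts. Section \ref{FK} contains the inequality for $\Gamma$, and Section \ref{Free} the estimate for smooth drifts. The main result is Theorem \ref{Main} in Section \ref{MainSection}.

\section{Tools from Malliavin Calculus} \label{Malliavin}

Put $Q = [0,T] \times [0,1]$ and $H = L^2(Q)$, with inner product $\langle \cdot, \cdot \rangle$ and norm $\| \cdot \|$. The noise is an isonormal Gaussian process $\{W(h) : h \in H\}$ on a complete probability space $(\Omega, \mathcal{F}, P)$, and it generates $\mathcal{F}$ up to null sets.

For a smooth random variable $F = f(W(h_1), \dots, W(h_n))$, $f \in C_c^{\infty}(\mathbb{R}^n)$, set
$$
DF = \sum_{j=1}^n \partial_j f(W(h_1), \dots, W(h_n)) \, h_j, \qquad D^hF = \langle DF, h \rangle .
$$
The Hilbert spaces $\mathbb{D}^{1,2}$ and $\mathbb{D}^{h,2}$ are the closures of the smooth random variables for the squared norms $E[F^2] + E[\|DF\|^2]$ and $E[F^2] + E[(D^hF)^2]$, respectively. Since $|D^hF| \leq \|h\| \, \|DF\|$,
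\begin{equation} \label{inclusion}
\mathbb{D}^{1,2} \subset \mathbb{D}^{h,2} \qquad \textrm{for every } h \in H .
\end{equation}

For $F \in \mathbb{D}^{1,2}$, Gaussian integration by parts \cite[Lemma 1.2.1]{Nualart} gives
$\langle E[DF], h \rangle = E[FW(h)] = E[(F - E[F]) W(h)]$.
Taking the supremum over $\|h\| \leq 1$ we obtain
\begin{equation} \label{mean}
\| E[DF] \| \leq \sqrt{\mathrm{Var}(F)} .
\end{equation}

To pass to the limit we use a variant of \cite[Lemma 1.2.3]{Nualart}.

\begin{lemma} \label{closure}
Let $(F_n)$ be bounded in $\mathbb{D}^{1,2}$, and let $F \in L^2(\Omega)$ satisfy $E[F_n e^{W(h)}] \to E[F e^{W(h)}]$ for all $h \in H$. Then $F \in \mathbb{D}^{1,2}$ and $E[\|DF\|^2] \leq \sup_n E[\|DF_n\|^2]$.
\end{lemma}

\begin{proof}
A subsequence converges weakly in $\mathbb{D}^{1,2}$. Its limit is $F$, because the variables $e^{W(h)}$ span a dense subspace of $L^2(\Omega)$ \cite[Lemma 1.1.2]{Nualart}. Along this subsequence $DF_n \to DF$ weakly in $L^2(\Omega; H)$, which gives the bound.
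\end{proof}

\section{Solutions and change of drift} \label{Solutions}

The Neumann heat kernel
$$
G(t,x,y) = \frac{1}{\sqrt{4 \pi t}} \sum_{n \in \mathbb{Z}} \left( e^{-(y-x-2n)^2/4t} + e^{-(y+x-2n)^2/4t} \right)
$$
is the transition density of Brownian motion with generator $\partial_x^2$, reflected at $0$ and $1$. For $q = (t,x) \in Q$ let $g_q(s,y) = G(t-s,x,y)$ if $s<t$, and $g_q(s,y) = 0$ otherwise. The map $q \mapsto g_q$ is continuous from $Q$ to $H$, and
$$
\int_Q g_{t,x}(q) \, dq = t, \qquad \|g_{t,x}\|^2 = \int_0^t G(2r,x,x) \, dr \leq C_T \sqrt{t} .
$$

Let $z$ be the continuous version of the Gaussian field
$$
z(t,x) = \int_0^1 G(t,x,y) u_0(y) \, dy + W(g_{t,x}), \qquad z(0,x) = u_0(x).
$$
A solution of (\ref{SPDE}) is a continuous random field $u$, adapted to the augmented filtration of the noise, which satisfies
\begin{equation} \label{mild}
u(q) = z(q) + \langle g_q, b(u) \rangle, \qquad q \in Q .
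\end{equation}
At $q=(t,x)$ the last term is bounded by $t \|b\|_{\infty}$. Hence $u(t,x)$ has moments of all orders, and
\begin{equation} \label{variance}
\sqrt{\mathrm{Var}(u(t,x))} \leq \|g_{t,x}\| + t \|b\|_{\infty} .
\end{equation}

Let $C_b^{\infty}$ denote the smooth functions on $\mathbb{R}$ which are bounded together with each of their derivatives. If $a \in C_b^{\infty}$ and $f \in C(Q)$, then by Picard iteration and Gronwall's lemma the deterministic equation $v(q) = f(q) + \langle g_q, a(v) \rangle$ has exactly one solution $v = S_a(f)$ in $C(Q)$, and the map $S_a$ is continuous. The solution of (\ref{SPDE}) with drift $a$ is therefore $u^a := S_a(z)$.

We use Girsanov's theorem in the following form \cite[Section 10.2]{DZ}. If $\theta$ is a bounded predictable random field, then
$$
\mathcal{E}(\theta) := \exp \left\{ \int_Q \theta \, dW - \frac{1}{2} \|\theta\|^2 \right\}
$$
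has mean one, and $\tilde{W}(h) := W(h) - \langle \theta, h \rangle$ is an isonormal Gaussian process under the measure $\mathcal{E}(\theta) \, dP$.

\begin{lemma} \label{change}
Let $u$ solve (\ref{SPDE}) with a bounded Borel drift $b$, and let $a \in C_b^{\infty}$. Put $\theta = a(u) - b(u)$ and $Z = \mathcal{E}(\theta)$. For each $h \in H$, the law of $(u, W(h) - \langle \theta, h \rangle)$ under $Z \, dP$ equals the law of $(u^a, W(h))$ under $P$. Moreover,
\begin{equation} \label{density}
E[Z^r] \leq e^{T \|a-b\|_{\infty}^2} \qquad \textrm{for } r = -1 \textrm{ and } r = 2 .
\end{equation}
\end{lemma}

\begin{proof}
The continuous field $\tilde{z}(q) = z(q) - \langle g_q, \theta \rangle$ is built from $\tilde{W}$ as $z$ is from $W$. So $(\tilde{z}, \tilde{W}(h))$ has under $Z \, dP$ the law that $(z, W(h))$ has under $P$. Equation (\ref{mild}) can be written $u(q) = \tilde{z}(q) + \langle g_q, a(u) \rangle$, so $u = S_a(\tilde{z})$. This proves the first claim. For both values of $r$ we have $Z^r = \mathcal{E}(r\theta) \, e^{\|\theta\|^2}$, which gives (\ref{density}).
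\end{proof}

\section{A Feynman-Kac estimate} \label{FK}

In this section and the next we fix $(t,x) \in Q$ with $t > 0$ and write $g = g_{t,x}$. For a bounded Borel function $c$ on $Q$ define $\Gamma[c] = \sum_{k \geq 0} \Gamma_k[c]$, where $\Gamma_0[c] = g$ and
$$
\Gamma_k[c](q) = \int_{Q^k} g(q_1) g_{q_1}(q_2) \cdots g_{q_k}(q) \, c(q_1) \cdots c(q_k) \, dq_1 \dots dq_k .
$$
The Chapman-Kolmogorov equation gives $|\Gamma_k[c]| \leq g \, (t \|c\|_{\infty})^k / k!$, so the series converges pointwise and in $H$.

\begin{lemma} \label{Jensen}
For every $\lambda > 1$ we have, almost everywhere on $Q$,
$$
\Gamma[c] \geq 0 \qquad \textrm{and} \qquad \Gamma[c]^{\lambda} \leq g^{\lambda - 1} \, \Gamma[\lambda c] .
$$
\end{lemma}

\begin{proof}
All terms vanish at $q = (s,y)$ if $s \geq t$, so fix $s < t$. Let $X$ be the reflected Brownian motion started at $x$, defined on an auxiliary space with expectation $\mathbf{E}$, and put $A = \int_s^t c(r, X_{t-r}) \, dr$. Then
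$$
\frac{A^k}{k!} = \int_{t > s_1 > \dots > s_k > s} \prod_{j=1}^k c(s_j, X_{t-s_j}) \, ds_1 \dots ds_k .
$$
Write $q_j = (s_j, y_j)$. The product $g(q_1) g_{q_1}(q_2) \cdots g_{q_k}(q)$ vanishes unless $t > s_1 > \dots > s_k > s$, and in that case it is the density of $(X_{t-s_1}, \dots, X_{t-s_k}, X_{t-s})$ at $(y_1, \dots, y_k, y)$. Since $X_{t-s}$ has density $g(s, \cdot)$, it follows that
$$
\Gamma_k[c](s,y) = g(s,y) \, \mathbf{E}[ A^k / k! \mid X_{t-s} = y] \qquad \textrm{for a.e. } y .
$$
As $A$ is bounded we may sum over $k$, which gives the Feynman-Kac formula
$$
\Gamma[c](s,y) = g(s,y) \, \mathbf{E}[ e^{A} \mid X_{t-s} = y] \qquad \textrm{for a.e. } y .
$$
Replacing $c$ by $\lambda c$ replaces $e^A$ by $(e^A)^{\lambda}$, so the claim is the conditional Jensen inequality.
\end{proof}

\section{Estimates without the derivative of the drift} \label{Free}

Let $b \in C_b^{\infty}$ and $u = u^b$. For such drifts it is classical (see \cite{BP} or \cite[Section 2.4]{Nualart}) that $u(q) \in \mathbb{D}^{1,2}$, that $\sup_{q \in Q} E[\|Du(q)\|^2] < \infty$, and that
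\begin{equation} \label{linear}
Du(q) = g_q + \int_Q g_q(q') \, b'(u(q')) \, Du(q') \, dq' \qquad \textrm{in } L^2(\Omega; H).
\end{equation}
Indeed, by the chain rule and induction, the derivative of each Picard iterate at a point $(s,y)$ has norm at most $e^{s \|b'\|_{\infty}} \sup_q \|g_q\|$. Lemma \ref{closure} then gives the first two assertions, and differentiating (\ref{mild}) gives the third.

Iterating (\ref{linear}) expresses $Du(t,x)$ as $\sum_{j < k} \Gamma_j[b'(u)]$ plus a remainder whose norm in $L^2(\Omega; H)$ is at most
$$
\frac{(t \|b'\|_{\infty})^k}{k!} \, \sup_{q \in Q} \left( E[\|Du(q)\|^2] \right)^{1/2} .
$$
Letting $k \to \infty$ we find
\begin{equation} \label{representation}
Du^b(t,x) = \Gamma[b'(u^b)] \qquad \textrm{for every } b \in C_b^{\infty} .
\end{equation}

The next estimate is the heart of the proof. It uses (\ref{representation}) once for $b$ and once for $4b$.

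\begin{prop} \label{key}
For every $b \in C_b^{\infty}$, the solution $u = u^b$ satisfies
\begin{equation} \label{bound}
E[\|Du(t,x)\|^2] \leq e^{\frac{9}{2} T \|b\|_{\infty}^2} \left( \|g_{t,x}\| + 4t \|b\|_{\infty} \right)^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $m = E[Du^{4b}(t,x)] \in H$. By (\ref{mean}) and (\ref{variance}),
\begin{equation} \label{mbound}
\|m\| \leq \|g\| + 4t \|b\|_{\infty} .
\end{equation}
Let $Z$ be the density of Lemma \ref{change} for $a = 4b$. We apply Lemma \ref{Jensen}, then Lemma \ref{change}, then (\ref{representation}) for the drift $4b$. Almost everywhere on $Q$ this gives
$$
E\big[ Z \, \Gamma[b'(u)]^4 \big] \leq g^3 \, E\big[ Z \, \Gamma[4b'(u)] \big] = g^3 \, E\big[ \Gamma[4b'(u^{4b})] \big] = g^3 m .
$$
By the Cauchy-Schwarz inequality and (\ref{density}),
$$
E\big[ \Gamma[b'(u)]^2 \big] \leq \left( E[Z^{-1}] \right)^{1/2} \left( E\big[ Z \, \Gamma[b'(u)]^4 \big] \right)^{1/2} \leq e^{\frac{9}{2} T \|b\|_{\infty}^2} \, g^{3/2} m^{1/2} .
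$$
Integrate over $Q$. By (\ref{representation}) the left side becomes $E[\|Du(t,x)\|^2]$. On the right, H\"older's inequality gives $\int_Q g^{3/2} m^{1/2} \leq \|g\|^{3/2} \|m\|^{1/2}$, and (\ref{mbound}) completes the proof.
\end{proof}

\section{The Malliavin Derivative when the drift is only measurable} \label{MainSection}

It remains to remove the smoothness assumption.

\begin{thm} \label{Main}
Let $b$ be a bounded Borel function and let $u$ solve (\ref{SPDE}). For all $(t,x) \in Q$ we have $u(t,x) \in \mathbb{D}^{1,2}$, and (\ref{bound}) holds. In particular,
$$
u(t,x) \in \mathbb{D}^{h,2} \qquad \textrm{for every } h \in L^2([0,T] \times [0,1]) .
$$
\end{thm}

\begin{proof}
Since $u(0,x)$ is deterministic, we may take $t > 0$. Mollifying $b$ gives $b_n \in C_b^{\infty}$ with $\|b_n\|_{\infty} \leq \|b\|_{\infty}$ and $b_n \to b$ Lebesgue almost everywhere. Put $F = u(t,x)$ and $F_n = u^{b_n}(t,x)$. We have $|F_n - F| \leq 2t \|b\|_{\infty}$ by (\ref{mild}), and $E[\|DF_n\|^2]$ is at most the right side of (\ref{bound}) by Proposition \ref{key}. In view of Lemma \ref{closure} and (\ref{inclusion}), it suffices to show that $E[F_n e^{W(h)}] \to E[F e^{W(h)}]$ for each $h \in H$.

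Let $\theta_n = b_n(u) - b(u)$. Lemma \ref{change} with $a = b_n$ gives
\begin{equation} \label{test}
E[F_n e^{W(h)}] = E[ Y_n \, F e^{W(h)} ], \qquad \textrm{where } Y_n := \mathcal{E}(\theta_n) \, e^{-\langle \theta_n, h \rangle} .
\end{equation}
Lemma \ref{change} with $a = 0$ shows that for $s > 0$ the variable $u(s,y)$ is a non-degenerate Gaussian under a measure equivalent to $P$. Its law under $P$ therefore charges no Lebesgue null set, so $\theta_n(s,y) \to 0$ almost surely. Since $|\theta_n| \leq 2 \|b\|_{\infty}$, dominated convergence gives $E[\|\theta_n\|^2] \to 0$. By the It\^o isometry, $Y_n \to 1$ in probability.

By (\ref{density}) and the uniform bound on $\theta_n$, the sequence $(Y_n)$ is also bounded in $L^2(\Omega)$. Hence $Y_n \to 1$ weakly in $L^2(\Omega)$. As $F e^{W(h)} \in L^2(\Omega)$, the expectation in (\ref{test}) converges to $E[F e^{W(h)}]$.
\end{proof}

\begin{rem}
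Higher moments come at no extra cost. Let $p \geq 2$, and for smooth $b$ repeat the proof of Proposition \ref{key} with $2p$ in place of $4$. With $m = E[Du^{2pb}(t,x)]$ this gives
$$
E\big[\Gamma[b'(u)]^p\big] \leq e^{\frac{1}{2}(2p-1)^2 T \|b\|_{\infty}^2} \, g^{p - 1/2} m^{1/2} .
$$
Raise this to the power $2/p$ and integrate over $Q$. The inequalities of Minkowski and H\"older yield
$$
\left( E[\|Du(t,x)\|^p] \right)^{2/p} \leq e^{\frac{1}{p}(2p-1)^2 T \|b\|_{\infty}^2} \left( \|g_{t,x}\| + 2pt \|b\|_{\infty} \right)^2 .
$$
A closed ball of $L^p(\Omega; H)$ is convex and closed in $L^2(\Omega; H)$, hence weakly closed. The bound therefore survives the weak limit in Lemma \ref{closure}, and holds for every bounded Borel $b$.
\end{rem}

\end{document}
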